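\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}

\newcommand\F{\mathcal F}
\newcommand\vS{{\vec S}}
\newcommand\vU{{\vec U}}
\newcommand\sub{\subseteq}
\newcommand\sm{\smallsetminus}

\title{Tangle-tree duality without shifting trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short and self-contained proof of the tangle-tree duality theorem of Diestel and Oum for abstract separation systems, in its full generality. Earlier proofs prune, shift and merge decomposition trees. Ours works with a single orientation of the separations: among the orientations that avoid the forbidden stars, any one whose largest down-closed subset is maximal is a tangle. The same argument yields the strengthening of the theorem due to Elbracht, Kneip and Teegen.
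\end{abstract}

\section{Introduction}\label{sec:intro}

Many width parameters of graphs come with a theorem saying that the only obstacle to a decomposition of small width is some highly connected region. Robertson and Seymour~\cite{GMX} proved this for branch-width, where the obstacles are tangles. Seymour and Thomas~\cite{ST} proved it for tree-width, where they are brambles.

Diestel and Oum~\cite{DO} found a common source for such results, which needs no graph but only a partially ordered set of `separations' and a set~$\F$ of forbidden stars of these. Their {\em weak duality theorem\/} says that either the separations can be oriented so that no star from~$\F$ appears, or there is a tree built entirely from stars in~$\F$. Their main result, the {\em strong duality theorem\/}, says that under a hypothesis called $\F$-separability the orientation can even be chosen consistent, that is, to be an {\em $\F$-tangle\/}. It is the strong theorem that has applications, to graphs, matroids and elsewhere~\cite{DOapps}.

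The proof in~\cite{DO} is an induction in which $\F$ grows, so that $\F$-separability has to be re-established at each step. The induction returns two trees. These are pruned and contracted, their edge labels are shifted to either side of a common separation, and the results are merged. Four lemmas on normalizing trees and two on shifting them support this construction.

The simplest earlier proof we know is due to Elbracht, Kneip and Teegen \cite[Section~7.1]{EKT}. It replaces the induction with an extremal argument about partially built trees, in the manner of Mazoit's proof of tree-width duality~\cite{Mazoit}; see also~\cite{LMT}. It still relies on the lemmas that normalize and shift trees. More recently, von Bergen and Diestel~\cite{BD} obtained the same dichotomy from their tangle structure trees, but under a different premise; as they point out, their result does not imply that of~\cite{DO}.

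\medbreak

Our observation is that the step from weak to strong duality has nothing to do with trees. If an orientation avoids~$\F$ but is inconsistent, we can improve it directly, by reversing some separations so that it still avoids~$\F$ while its largest down-closed subset grows. The shifting map is applied to just one star, and $\F$ never changes. Trees are thus needed only for the weak theorem, and there we can read off both the orientation and the tree from one list of the separations. No tree is modified once it has been built.

Several ingredients come from earlier work. Applying separability to two minimal separations is the idea of~\cite{DO}, and extremal sets closed under the partial order are used in~\cite{EKT,LMT,Mazoit}. A relation between the stars in a profile and their shifts appears in~\cite[Lemma~13]{DEE}. The first part of our list is essentially the list of forced separations computed by the algorithm in~\cite{EKTalg}. In logical terms it is obtained by unit propagation, and our proof of weak duality adapts the classical argument that this decides Horn formulas~\cite{HW}. The way we orient the remaining separations is borrowed from the 2-SAT algorithm of~\cite{APT}. What we believe to be new is the improvement step, Lemma~\ref{lem:improve}, and the resulting direct deduction of strong from weak duality.

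Section~\ref{sec:def} collects the definitions. We prove the weak theorem in Section~\ref{sec:weak} and the strong theorem in Section~\ref{sec:strong}. Section~\ref{sec:critical} adds the few lines needed for the refinement from~\cite{EKT}. None of our proofs uses any result from the literature.

\section{Terminology and basic facts}\label{sec:def}

All the notions in this section are those of~\cite{DO}. We denote oriented separations by plain letters rather than by letters with arrows.

\subsection{Separation systems}

A {\em separation system\/} is a poset~$\vS$ with an involution $x\mapsto x^*$ such that $x\le y$ implies $y^*\le x^*$. We call the elements of~$\vS$ {\em separations\/}, and write $S$ for the set of all the {\em unoriented separations\/} $\{x,x^*\}$. For $X\sub\vS$ we put $X^*:=\{\,x^*\mid x\in X\,\}$. A {\em universe\/} is a separation system~$\vU$ that is a lattice. When $\vU$ contains~$\vS$, the order and involution of~$\vS$ are those of~$\vU$, and suprema $x\vee y$ are taken in~$\vU$.

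A separation $r\in\vS$ is {\em degenerate\/} if $r=r^*$. It is {\em trivial\/} if some $x\in\vS$ satisfies both $r<x$ and $r<x^*$.

\subsection{Stars and tangles}

An {\em orientation\/} of~$S$ is a set $O\sub\vS$ that has exactly one element in each set $\{x,x^*\}\in S$. In particular, it contains every degenerate separation. It is {\em consistent\/} if it has no distinct elements $x,y$ with $x^*<y$.

A {\em star\/} is a set, possibly empty, of nondegenerate separations in which all distinct $x,y$ satisfy $x\le y^*$. Let $\F$ be a set of stars. An orientation {\em avoids\/}~$\F$ if none of its subsets lies in~$\F$. If it is also consistent, it is an {\em $\F$-tangle\/}. We say that $\F$ {\em forces\/} $x$ if $\{x^*\}\in\F$, and that $\F$ is {\em standard\/} for~$\vS$ if it forces every trivial separation of~$\vS$.

\subsection{\boldmath $S$-trees}

An {\em $S$-tree\/} $(T,\alpha)$ consists of a finite tree~$T$, with at least one node, and a map~$\alpha$ from its oriented edges to~$\vS$ such that $\alpha(t,u)=\alpha(u,t)^*$ for all edges~$ut$. A node $t$ is {\em associated with\/} the set $\{\,\alpha(u,t)\mid ut\in E(T)\,\}$. If all these sets lie in~$\F$, the $S$-tree is {\em over\/}~$\F$.

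\subsection{Shifting and separability}

Let $\vS$ lie in a universe~$\vU$, and let $r\in\vS$ be nontrivial and nondegenerate. Put
\[
A_r:=\{\,x\in\vS\mid x\ge r\text{ and }x\ne r^*\,\}.
\]
If $x\in\vS$ satisfies both $x\ge r$ and $x^*\ge r$, then $\{x,x^*\}=\{r,r^*\}$, since $r$ is nontrivial. Hence
\begin{equation}\label{eq:basic}
A_r\cap A_r^*=\emptyset,\quad\text{and no $x\ge r$ in $\vS$ is degenerate.}
\end{equation}
For any $s\ge r$ in~$\vS$ we can therefore define the {\em shifting map\/} $f\colon A_r\cup A_r^*\to\vU$ by
\[
f(x):=x\vee s\quad\text{and}\quad f(x^*):=(x\vee s)^*\qquad\text{for }x\in A_r.
\]
(The domain of $f$ is called $\vS_{\ge r}$ in~\cite{DO}.) Such an $s$ {\em emulates $r$ for\/}~$\F$ if
\begin{enumerate}[(E1)]\itemsep0pt
\item $x\vee s\in\vS$ for all $x\in A_r$; and
\item $f(\sigma)\in\F$ for every $\sigma\in\F$ that meets $A_r$ and is a subset of $(A_r\cup A_r^*)\sm\{r^*\}$.
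\end{enumerate}
Finally, $\vS$ is {\em $\F$-separable\/} if, whenever $r_1,r_2\in\vS$ are nontrivial, nondegenerate and not forced by~$\F$, and $r_1\le r_2^*$, there is an $s\in\vS$ such that $s$ emulates~$r_1$ and $s^*$ emulates~$r_2$ for~$\F$.

\section{Weak duality}\label{sec:weak}

We begin with the dichotomy in which consistency plays no role.

\begin{THM}[Weak Duality Theorem~\cite{DO}]\label{thm:weak}
For every finite separation system~$\vS$ and every set $\F\sub2^{\vS}$ of stars, precisely one of the following is true:
\begin{enumerate}[\rm(i)]\itemsep0pt
\item Some $S$-tree is over~$\F$.
\item Some orientation of~$S$ avoids~$\F$.
\end{enumerate}
\end{THM}

The idea is to make first all those choices that $\F$ dictates, one after another, and then to prefer large separations to small ones. If the resulting orientation contains a star from~$\F$, then all the elements of that star were dictated, and their reasons unfold into a tree.

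\begin{proof}
Let $(T,\alpha)$ be an $S$-tree over~$\F$ and $O$ an orientation of~$S$. Direct every edge of~$T$ so that $\alpha$ maps it to~$O$. The last node of a maximal directed path is associated with a subset of~$O$, so $O$ does not avoid~$\F$. Thus (i) and (ii) exclude each other.

To show that one of them holds, take a maximal sequence $x_1,\dots,x_n$, possibly empty, of distinct elements of~$\vS$ such that for every~$i$ there is a star $\sigma_i\in\F$ with
\[
x_i^*\in\sigma_i\sub\{x_i^*\}\cup\{x_1,\dots,x_{i-1}\}.
\]
Let $X:=\{x_1,\dots,x_n\}$. Extend the sequence to a list of all of~$\vS$ by repeatedly appending a maximal element of the set of separations not yet listed. Let $O$ contain, from each $\{x,x^*\}\in S$, the element listed first. If $O$ avoids~$\F$ we have~(ii), so assume that it has a subset $\sigma\in\F$. As stars have no degenerate elements, every $x\in\sigma$ is listed strictly before~$x^*$.

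We claim that $\sigma\sub X$. If not, let $x$ be the first element of $\sigma\sm X$ in our list. If $\sigma\sm X$ has another element~$y$, then $x,y,y^*$ are listed in this order. As $x\le y^*$, this contradicts the maximality of~$x$ at the time it was appended. So $\sigma\sm X=\{x\}$. But $x^*\notin X$, since it is listed after~$x$. We could thus have continued our sequence with $x_{n+1}:=x^*$ and $\sigma_{n+1}:=\sigma$, a contradiction.

Now grow a tree $T$ from a root. Give the root one child for each element of~$\sigma$, and give every node labelled~$x_i$ one child for each element of $\sigma_i\sm\{x_i^*\}$, always labelling the child with that element. The indices of the labels decrease away from the root, so $T$ is finite. If $t$ has label~$x_i$ and parent~$u$, put $\alpha(t,u):=x_i$ and $\alpha(u,t):=x_i^*$. Then the root is associated with~$\sigma$, and every node labelled~$x_i$ with~$\sigma_i$. This proves~(i).
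\end{proof}

\section{Strong duality}\label{sec:strong}

Here is the main theorem of~\cite{DO}.

\begin{THM}[Strong Duality Theorem~\cite{DO}]\label{thm:strong}
Let $\vS$ be a finite separation system in a universe~$\vU$, and let $\F\sub2^{\vU}$ be a set of stars. Assume that $\F$ is standard for~$\vS$ and that $\vS$ is $\F$-separable. Then precisely one of the following is true:
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $S$ has an $\F$-tangle.
\item Some $S$-tree is over~$\F$.
\end{enumerate}
\end{THM}

In view of Theorem~\ref{thm:weak}, our task is to make an $\F$-avoiding orientation $O$ consistent. We measure our progress by the {\em base\/} of~$O$, its largest subset that is down-closed in~$\vS$:
\[
b(O):=\{\,x\in\vS\mid\text{every $y\le x$ in $\vS$ lies in~$O$}\,\}.
\]
If $r$ is minimal in $\vS\sm O$, then every $y<r$ in~$\vS$ lies in~$b(O)$, so $b(O)\cup\{r\}$ is down-closed. We would therefore like to put $r$ into~$O$ in place of~$r^*$. This alone may create a star from~$\F$. But if $O$ contains a separation $s$ that emulates~$r$, we can adopt, along with~$r$, every $x\in A_r$ whose shift $x\vee s$ lies in~$O$. Any new star from~$\F$ would then shift to one that $O$ contained already.

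\begin{LEM}\label{lem:improve}
Let $\vS$ be a separation system in a universe~$\vU$, let $\F$ be a set of stars, and let $O$ be an orientation of~$S$ that avoids~$\F$. Let $r$ be a minimal element of $\vS\sm O$. If $r$ is nontrivial and some $s\in O$ emulates $r$ for~$\F$, then $S$ has an $\F$-avoiding orientation $O'$ with $b(O')\supsetneq b(O)$.
\end{LEM}

\begin{proof}
Note that $r$ is nondegenerate, as $r\notin O$. Let $f$ be the shifting map for $r$ and~$s$, and put
\[
B:=\{\,x\in A_r\mid x\vee s\in O\,\}\qquad\text{and}\qquad O':=(O\sm B^*)\cup B.
\]
By~\eqref{eq:basic} we have $B\cap B^*=\emptyset$, so $O'$ is an orientation of~$S$. Since $r\vee s=s\in O$, we have $r\in B$. Hence $r\in O'$ and $r^*\notin O'$.

Suppose $O'$ has a subset $\sigma\in\F$. As $O$ avoids~$\F$, there is an $x\in\sigma\cap B$. By the definition of~$B$, the map $f$ sends $\sigma\cap B$ to~$O$. Now consider any $y\in\sigma\sm B$. Then $y^*\ge x\ge r$ and $y\ne r$, so $y^*\in A_r$. But $y^*\notin B$, because $y\in O'$. By~(E1), therefore, $y^*\vee s$ lies in $\vS\sm O$, and its inverse $f(y)$ lies in~$O$. Thus $f$ is defined on all of~$\sigma$, and $f(\sigma)\sub O$. As $\sigma$ meets~$A_r$ and $r^*\notin\sigma$, we have $f(\sigma)\in\F$ by~(E2), a contradiction. So $O'$ avoids~$\F$.

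Next, suppose some $y\in b(O)$ is not in~$O'$. Then $y^*\in B$, so $z:=y^*\vee s\in O$. Since $z^*\le y\in b(O)$, also $z^*\in O$. Thus $z\ge r$ is degenerate, contrary to~\eqref{eq:basic}. Hence $O'$ contains the down-closed set $b(O)\cup\{r\}$, which gives $b(O')\supsetneq b(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Stars not contained in~$\vS$ affect neither (i) nor~(ii). By Theorem~\ref{thm:weak}, applied to $\F\cap2^{\vS}$, it therefore suffices to show that if $S$ has an $\F$-avoiding orientation then it has a consistent one. Choose an $\F$-avoiding orientation~$O$ with $b(O)$ maximal. It contains every degenerate separation and every separation forced by~$\F$, including all the trivial ones.

Suppose $O$ has distinct elements $x,y$ with $x^*<y$, or equivalently $y^*<x$. If $x$ were degenerate, then $y^*$ would be trivial and $\{y\}\in\F$, which is impossible as $y\in O$. So $x^*\notin O$, and likewise $y^*\notin O$. Pick $r_1\le x^*$ and $r_2\le y^*$ minimal in $\vS\sm O$. These are nondegenerate, nontrivial and not forced by~$\F$, and
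\[
r_1\le x^*<y\le r_2^*.
\]
As $\vS$ is $\F$-separable, there is an $s\in\vS$ such that $s$ emulates~$r_1$ and $s^*$ emulates~$r_2$ for~$\F$. One of $s$ and~$s^*$ lies in~$O$. So Lemma~\ref{lem:improve} applies with $r=r_1$ or with $r=r_2$, which contradicts the choice of~$O$.
\end{proof}

\section{Critical separations: a refinement}\label{sec:critical}

Elbracht, Kneip and Teegen~\cite{EKT} showed that separability is needed for fewer pairs $r_1,r_2$ than Theorem~\ref{thm:strong} asks for. Our proof gives this too.

Let $\F\sub2^{\vS}$ be a standard set of stars. Call $r\in\vS$ {\em $\F$-critical\/} if some star in~$\F$ contains~$r$, and every star in~$\F$ that contains~$r^*$ also contains~$r$. Such an $r$ is nondegenerate and not forced by~$\F$, and hence nontrivial.

\begin{THM}[\cite{EKT}]\label{thm:critical}
Let $\vS$ be a finite separation system in a universe, and let $\F\sub2^{\vS}$ be a set of stars that is standard for~$\vS$. Assume that for all $\F$-critical $r_1,r_2$ with $r_1\le r_2^*$ there is an $s\in\vS$ such that $s$ emulates~$r_1$ and $s^*$ emulates~$r_2$ for~$\F$. Then $S$ has an $\F$-tangle if and only if no $S$-tree is over~$\F$.
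\end{THM}

\begin{proof}
We only have to check that the separations $r_1,r_2$ in the proof of Theorem~\ref{thm:strong} are $\F$-critical. By symmetry it suffices to consider~$r_1$.

If $\sigma\in\F$ contains $r_1^*$ but not~$r_1$, then its other elements are strictly smaller than~$r_1$, and so lie in~$O$. As $r_1^*\in O$ too, this contradicts the fact that $O$ avoids~$\F$.

If no star in~$\F$ contains~$r_1$, then $O':=(O\sm\{r_1^*\})\cup\{r_1\}$ avoids~$\F$. Since $r_2\le r_1^*$ and $r_2\notin O$, we have $r_1^*\notin b(O)$. Hence $O'$ contains the down-closed set $b(O)\cup\{r_1\}$, contrary to the choice of~$O$.
\end{proof}

\end{document}
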